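\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\muc}{\mu_{\mathbb{C}}}
\newcommand{\muhk}{\mu_{\mathrm{HK}}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\loj}{{\L}ojasiewicz}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[The Gradient Inequality for Linear Moment Maps]
{A Short Proof of the Gradient Inequality for the Norm-Square of a Moment Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fisher's global \loj\ inequality, with exponent
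$3/4$, for the norm-square $f$ of a moment map of a unitary representation,
including its hyperk\"ahler versions for tori. One application of
Pythagoras' theorem shows that $f(x)$ always lies within
$C|\nabla f(x)|^{4/3}$ of an explicit finite set. The argument uses no
induction and no local analysis, and the constant $C$ does not depend on the
level of $f$ or on the constant term of the moment map.
\end{abstract}

\maketitle

%---------------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------------
Let a compact Lie group $K$ act unitarily on a Hermitian vector space $V$,
with moment map $\mu$. Kirwan's theory \cite{Kirwan} extracts the cohomology
of the symplectic quotient from the downward gradient flow of $f=|\mu|^2$,
once the trajectories are known to be bounded. Jeffrey, Kiem and Kirwan
\cite{JKK} need the same hypothesis for the complex moment map of a
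hyperk\"ahler action. These moment maps need not be proper, so boundedness
requires an argument. Fisher \cite[Theorem 4.7]{Fisher} supplied one by
proving that $|\nabla f|\geq k|f-f_c|^{3/4}$ wherever $f$ is close to a given
level $f_c$, however far from the origin. For tori he obtained the same
estimate in the hyperk\"ahler setting. Amdeberhan and H\`a \cite{AH} have
recently used his theorem to find optimal \loj--Simon exponents for the
Yang--Mills energy.

The homogeneous inequality for tori is due to Neeman
\cite[Theorem A.1]{Neeman}, and Wallach \cite{Wallach} has written out
Neeman's argument in detail. It works locally on the unit sphere, splits the
Lie algebra along a stabilizer, and inducts on the dimension of the torus.
Fisher extends this scheme to moment maps with a constant term, by means of a
second covering argument and a four-case estimate for affine maps. These are
the only earlier proofs that we know.

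Our proof works at one point $x$ at a time. We separate the weight coordinates
of $x$ into large and small ones, at a threshold determined by
$|\nabla f(x)|$. Then $f(x)$ equals, up to an error $O(|\nabla f(x)|^{4/3})$,
the squared distance from the constant term of $\mu$ to the span of the weights
of the large coordinates. Since there are only finitely many such spans,
Fisher's inequality follows.

Section \ref{MomentMaps} fixes notation. Section \ref{Inequalities} states
Fisher's theorem and deduces it from a uniform estimate, which is proved in
Section \ref{Proof}. Remarks \ref{FisherRemark} and \ref{OptimizationRemark}
identify the ingredients that come from earlier work.

%---------------------------------------------------------------------
\section{K\"ahler and Hyperk\"ahler Moment Maps}
\label{MomentMaps}
%---------------------------------------------------------------------
All vector spaces are finite-dimensional. Write $I$ for the complex structure
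of $V$ and $\inner{\cdot}{\cdot}$ for the real part of its Hermitian product.
Fix any $\Ad$-invariant inner product on the Lie algebra $\fk$ of $K$, so that
moment maps take values in $\fk$. Up to an overall sign convention, which does
not affect $|\mu|^2$, the moment maps are the equivariant maps given by
\begin{equation}\label{Moment}
\inner{\mu(x)}{\eta}=\tfrac12\inner{I\eta x}{x}-\inner{\alpha}{\eta}
\qquad(\eta\in\fk),
\end{equation}
where $\alpha\in\fk$ is fixed by $\Ad K$. We refer to $\alpha$ as the
\emph{constant term}. The operator $I\eta$ is symmetric, so the function
\eqref{Moment} has gradient $I\eta x$. Therefore $f=|\mu|^2$ satisfies
\begin{equation}\label{Gradient}
\nabla f(x)=2I\xi x,\qquad\text{where }\xi=\mu(x).
\end{equation}

The space $T^\ast V=V\oplus V^\ast$ carries three anticommuting orthogonal
complex structures $I_1,I_2,I_3$, each commuting with $K$. Thus each
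$(T^\ast V,I_a)$ is a unitary representation. Let $\mu_a$ be a moment map for
it, with any constant term, and put $f_a=|\mu_a|^2$. The complex moment map
$\muc=\mu_2+i\mu_3$ and the hyperk\"ahler moment map
$\muhk=(\mu_1,\mu_2,\mu_3)$ have norm-squares
\[ |\muc|^2=f_2+f_3,\qquad |\muhk|^2=f_1+f_2+f_3. \]

We need two textbook facts about a maximal torus of $K$, with Lie algebra $\ft$
(see \cite{BtD}). First, every adjoint orbit in $\fk$ meets $\ft$; in
particular $\alpha\in\ft$. Second, there are unitary coordinates
$x_1,\dots,x_N$ on $V$ and \emph{weights} $u_1,\dots,u_N\in\ft$ such that
\begin{equation}\label{Weights}
(I\eta x)_j=\inner{u_j}{\eta}\,x_j\qquad(\eta\in\ft).
\end{equation}
For $J\subseteq\{1,\dots,N\}$ we set $\ft_J=\Span\{u_j : j\in J\}$, with
$\ft_\emptyset=0$.

%---------------------------------------------------------------------
\section{Gradient Inequalities}
\label{Inequalities}
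%---------------------------------------------------------------------
The result to be proved is the following.

\begin{theorem}[{Fisher \cite[Theorem 4.7]{Fisher}}]\label{Main}
Let $f$ be the function $|\mu|^2$ on $V$ or, when $K$ is a torus, one of the
functions $|\muc|^2$, $|\muhk|^2$ on $T^\ast V$. Given $f_c\geq0$, one can find
$k,\epsilon>0$ such that, for all $x$,
\[ |f(x)-f_c|<\epsilon\quad\Longrightarrow\quad
|\nabla f(x)|\geq k\,|f(x)-f_c|^{3/4}. \]
\end{theorem}

It is easier to prove a stronger statement, in which no level is chosen in
advance.

\begin{theorem}\label{Uniform}
For $f$ as in Theorem \ref{Main}, there are a nonempty finite set
$\Sigma\subset\RR$ and a constant $C>0$ such that
\begin{equation}\label{UniformInequality}
\dist(f(x),\Sigma)\leq C\,|\nabla f(x)|^{4/3}\qquad\text{for all }x.
\end{equation}
Both $C$ and an upper bound for $\#\Sigma$ can be chosen independently of the
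constant terms. For $f=|\mu|^2$ one may take
\begin{equation}\label{Sigma}
\Sigma=\bigl\{\dist(\alpha,\ft_J)^2 : J\subseteq\{1,\dots,N\}\bigr\}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main}, given Theorem \ref{Uniform}]
Choose $\epsilon>0$ so that no point of $\Sigma\setminus\{f_c\}$ is within
$2\epsilon$ of $f_c$. If $|f(x)-f_c|<\epsilon$, then no point of $\Sigma$ is
closer to $f(x)$ than $f_c$ is. Hence
$|f(x)-f_c|\leq\dist(f(x),\Sigma)\leq C|\nabla f(x)|^{4/3}$, and we may take
$k=C^{-3/4}$.
\end{proof}

\begin{remark}
For $\alpha=0$ the set \eqref{Sigma} is $\{0\}$, and \eqref{UniformInequality}
becomes Neeman's inequality $f\leq C|\nabla f|^{4/3}$. The exponent $3/4$ in
Theorem \ref{Main} cannot be lowered: the standard action of $S^1$ on $\CC$ has
$f=|x|^4/4$ and $|\nabla f|=|x|^3$.
\end{remark}

The usual length estimate of \loj\ (see \cite{Lerman} or
\cite[Proposition 4.3]{Fisher}) now gives boundedness of the flow in a uniform
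form. This corollary is not used in the rest of the paper.

\begin{corollary}
For $f$ as in Theorem \ref{Main}, the trajectory of $-\nabla f$ starting at
$x_0$ exists for all positive time, converges, and has length at most
$Lf(x_0)^{1/4}$. The constant $L$ depends neither on $x_0$ nor on the constant
terms.
\end{corollary}

\begin{proof}
A nonconstant trajectory can be parametrized by $s=f(x(t))$, since
$\dot s=-|\nabla f|^2<0$. By \eqref{UniformInequality}, its length on its
maximal forward interval of existence is
\[ \int\frac{ds}{|\nabla f|}
\leq C^{3/4}\sum_{c\in\Sigma}\int_0^{f(x_0)}|s-c|^{-3/4}\,ds
\leq 8\,C^{3/4}(\#\Sigma)\,f(x_0)^{1/4}. \]
A trajectory of finite length stays in a compact set, so it exists for all
positive time, and it converges.
\end{proof}

%---------------------------------------------------------------------
\section{Proof of the Main Theorem}
\label{Proof}
%---------------------------------------------------------------------
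It remains to prove Theorem \ref{Uniform}. All of the estimation takes place in
one lemma about vectors in Euclidean space.

\begin{lemma}\label{Key}
There is a constant $C_0>0$, depending only on the vectors
$u_1,\dots,u_N\in\ft$, with the following property. Let $\alpha\in\ft$ and
$r_1,\dots,r_N,\delta\geq0$, and suppose that $\xi=\sum_j r_ju_j-\alpha$
satisfies
\begin{equation}\label{Hypothesis}
r_j\inner{u_j}{\xi}^2\leq\delta^3\qquad\text{for all }j.
\end{equation}
Then, with $J=\{j : r_j>\delta\}$,
\[ \bigl|\,|\xi|^2-\dist(\alpha,\ft_J)^2\,\bigr|\leq C_0\,\delta^2. \]
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\ft_J$. The function
$\eta\mapsto\max_{j\in J}|\inner{u_j}{\eta}|$, read as $0$ if $J$ is empty,
depends only on $P\eta$ and is a norm on $\ft_J$. Hence
\[ |P\eta|\leq B\max_{j\in J}|\inner{u_j}{\eta}|\qquad(\eta\in\ft), \]
where one constant $B>0$ serves for all of the finitely many possible sets $J$.

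By \eqref{Hypothesis}, we have $|\inner{u_j}{\xi}|\leq\delta$ for $j\in J$, and
$r_j|\inner{u_j}{\xi}|\leq(r_j\delta^3)^{1/2}\leq\delta^2$ for $j\notin J$.
Setting $v=\sum_{j\notin J}r_ju_j$ and $A=\sum_j|u_j|$, we get
\[ |P\xi|\leq B\delta,\qquad |v|\leq A\delta,\qquad
|\inner{v}{\xi}|\leq N\delta^2. \]
Since $\xi-v\in-\alpha+\ft_J$, Pythagoras' theorem gives
$|\xi-v|^2=\dist(\alpha,\ft_J)^2+|P(\xi-v)|^2$. That is,
\[ |\xi|^2-\dist(\alpha,\ft_J)^2=2\inner{v}{\xi}-|v|^2+|P\xi-Pv|^2. \]
The right side is at most $\bigl(2N+A^2+(A+B)^2\bigr)\delta^2$ in absolute
value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniform}]
First let $f=|\mu|^2$, with $K$ any compact Lie group. The functions $f$ and
$|\nabla f|$ are $K$-invariant and $\mu$ is equivariant, so we may move $x$
along its orbit until $\xi=\mu(x)$ lies in $\ft$. Put $r_j=|x_j|^2/2$. By
\eqref{Moment}, \eqref{Gradient} and \eqref{Weights},
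\[ \xi=\sum_j r_ju_j-\alpha,\qquad
|\nabla f(x)|^2=8\sum_j r_j\inner{u_j}{\xi}^2. \]
Thus \eqref{Hypothesis} holds with $\delta=\frac12|\nabla f(x)|^{2/3}$.
Lemma \ref{Key} gives \eqref{UniformInequality}, with $C=C_0/4$ and with the
set \eqref{Sigma}, which has at most $2^N$ elements.

Now let $K$ be a torus and $f=\sum_a f_a$, where $a$ runs over $\{2,3\}$ or
$\{1,2,3\}$. The case just proved, applied to $(T^\ast V,I_a)$, provides a set
$\Sigma_a$ and a constant $C_a$ for each $f_a$. Fix $x\in T^\ast V$, and let
$S_a$ be the symmetric operator $I_a\mu_a(x)$, so that $\nabla f_a(x)=2S_ax$.
For $a\neq b$ the operators $S_a$ and $S_b$ anticommute, because $I_a$ and
$I_b$ do and $\fk$ is abelian. So $S_aS_b$ is skew, and
$\inner{S_ax}{S_bx}=\inner{x}{S_aS_bx}=0$. The vectors $\nabla f_a(x)$ are
therefore orthogonal, whence $|\nabla f_a(x)|\leq|\nabla f(x)|$. For the finite
set $\Sigma=\{\sum_a c_a : c_a\in\Sigma_a\}$ we conclude that
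\[ \dist(f(x),\Sigma)\leq\sum_a\dist(f_a(x),\Sigma_a)
\leq\Bigl(\sum_a C_a\Bigr)|\nabla f(x)|^{4/3}. \qedhere \]
\end{proof}

\begin{remark}\label{FisherRemark}
The two reductions reproved above, namely moving $\mu(x)$ into $\ft$ and the
orthogonality of the $\nabla f_a$, are the ones used in
\cite[Proposition 5.4 and Lemma 5.1]{Fisher}. Lemma \ref{Key} replaces the rest
of that proof: Lemmas 5.6, 5.8 and 5.9, Propositions 5.5, 5.10 and 5.11, and
the induction on $\dim K$. (The numbering is that of the arXiv version.) The
description of exact critical values by subsets of the weights goes back to
Kirwan \cite{Kirwan}, and the subspaces $\ft_J$ play this role in
\cite[Section 6]{Fisher}. Lemma \ref{Key} is a quantitative form of that
description, with $\delta=0$ corresponding to a critical point.
\end{remark}

\begin{remark}\label{OptimizationRemark}
For a torus, $f$ is a least-squares objective in the nonnegative variables
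$r_j$, and \eqref{Hypothesis} is an approximate complementarity condition.
Sorting the indices according to which factor of such a product is small is a
known device in optimization. We recall it, in combination with Hoffman's error
bound, from the convergence analysis of Tseng, Bomze and Schachinger \cite{TBS}
for quadratic programs. Local gradient inequalities with exponent $3/4$ for
least squares in squared variables, at second-order stationary points, appear
in \cite{OLPW,Ouyang}. None of these results is used here. In Lemma \ref{Key}
the comparison is made entirely in $\ft$, with no need to find a critical point
near $x$, and the estimate holds on all of $V$.
\end{remark}

%---------------------------------------------------------------------
\end{document}
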